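\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{introtheo}{Theorem}[section]
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Cf}{\mathbb C^\flat}
\newcommand{\cO}{\mathcal O}
\newcommand{\Of}{\mathcal O^\flat}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Mr}{\underline{\mathcal M}^r}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Ast}{\hat A_{\mathrm{st}}}
\newcommand{\Tst}{T_{\mathrm{st}\star}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\upi}{\underline\pi}

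\title{A short proof of Caruso's comparison theorem\\
and of Serre's tame inertia conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caruso compared the torsion \'etale cohomology and the log-crystalline
cohomology of a proper semi-stable scheme in the range $er<p-1$, and deduced
Serre's conjecture on tame inertia. We give a short proof of both results.
Like Caruso, we start from the theorem of Kato and Tsuji on syntomic
cohomology. The rest is reduced to one elementary proposition on complexes
over $k[u]/u^m$ and to flat base change. The proof also covers degree $r$
modulo $p^n$ for every $n$.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous red\'emontrons le th\'eor\`eme de comparaison de Caruso et la borne de
Serre sur les poids de l'inertie mod\'er\'ee. Une fois admis le th\'eor\`eme de
Kato et Tsuji, l'essentiel tient en un calcul de dimensions pour des complexes
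de $k[u]/u^m$-modules.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be the ring of Witt vectors of a perfect field $k$ of characteristic
$p>0$, and put $W_n=W/p^n$. The field $K$ is totally ramified of degree $e$
over $W[1/p]$. Its ring of integers is $\cO_K=W[u]/E$, where $E$ is the
Eisenstein polynomial of a uniformizer $\pi$. We write $G_K$ for the Galois
group of an algebraic closure $\bar K$, $I$ for the inertia subgroup and $I_t$
for its tame quotient. Finally, $X$ is a proper semi-stable $\cO_K$-scheme,
with the log structure defined by its special fibre, and
$X_n=X\otimes\Z/p^n$.

Our purpose is to give a simple proof of the following theorem. The rings
$S_n$, the category $\Mr$ and the functor $\Tst$ are Breuil's. They are
recalled in Section~\ref{s:lin}.

\begin{introtheo}\label{t:comp}
Suppose $er<p-1$. For all $n\ge1$ and $0\le i\le r$, the log-crystalline
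cohomology $H^i(X_n/S_n)$, with its filtration, divided Frobenius and
monodromy, is an object of $\Mr$, and there is a canonical $G_K$-equivariant
isomorphism
\[
H^i_\et(X_{\bar K},\Z/p^n)(r)\simeq\Tst\bigl(H^i(X_n/S_n)\bigr).
\]
\end{introtheo}

For $e=1$ this goes back to Fontaine--Messing \cite{FM} and Kato (good
reduction) and to Breuil \cite{Br2}. For general $e$ it is the main theorem of
Caruso \cite{Ca2}, except in the case $i=r$, $n>1$, which is left open there.
Caruso deduced from it the answer to a question of Serre \cite[\S1.13]{Se},
which we also reprove.

\begin{introtheo}\label{t:serre}
For every $r\ge0$, the tame inertia weights of the Jordan--H\"older factors of
$H^r_\et(X_{\bar K},\Z/p)^\vee|_I$ lie between $0$ and $er$.
\end{introtheo}

Later work uses prismatic cohomology. After results of Min \cite{Min}, Li and
Liu \cite{LL1,LL2} proved Theorem~\ref{t:comp} for smooth proper formal
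schemes, including the case $i=r$. They compare prismatic cohomology and its
Nygaard filtration with derived de Rham cohomology, and they control the
$u$-torsion. Koshikawa and Yao \cite{KY} established the prismatic \'etale
comparison and the control of $u$-torsion in the logarithmic setting.

The present proof needs no prismatic theory. It also dispenses with the
log-syntomic site, the fractional filtrations and the intermediate categories
of \cite{Ca2}, and with the results of \cite{Ca1} on which \cite{Ca2} rests
(abelianness of $\Mr$, classification of its simple objects, full
faithfulness). Besides the foundations of log-crystalline cohomology and of
$\Acris$, the one substantial result we quote is the theorem of Kato and Tsuji
(Theorem~\ref{t:KT}). It is quoted in \cite{Ca2} as well, and it holds with no
condition on $e$.

The central point is Proposition~\ref{p:key}. Let $C$ be the crystalline
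complex modulo $p$, $F$ the $r$-th step of its filtration and $G$ the $r$-th
graded piece. If $G$ has free cohomology of the expected rank modulo $u^t$, the
Cartier isomorphism gives the same for $C$ modulo $u^{pt}$. The inclusions
$u^{er}C\subset F\subset C$ carry this back to $G$ modulo $u^{t+1}$, because
$pt-er>t$. This single induction gives freeness, injectivity of the filtration
and generation by Frobenius. Applied to complexes with two terms, it also
supplies the kernels and cokernels needed to pass from $p$ to $p^n$.

Several ideas are borrowed. The overall strategy and the use of the Cartier
isomorphism are those of \cite{FM,Br2,Ca2}. Playing $u\mapsto u^p$ against a
loss of $er$ is a familiar device: it occurs in Caruso's passage from $u^p$ to
$u^{2p}$, which is the argument closest to ours, and in \cite{Min,LL2}. The
d\'evissage is modelled on \cite{Br1,Br2}. Replacing $\Ast$ by $\Acris$ is an
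idea found in \cite{Br3,Fa,LL1}. The final valuation estimate is the usual one
for the $\phi$-modules of finite height of \cite{Fo1}.

Section~\ref{s:lin} contains the linear algebra, and Section~\ref{s:dR}
introduces the complexes on which we work. In Section~\ref{s:cris} we show that
crystalline cohomology lies in $\Mr$. Section~\ref{s:et} completes the proofs
of the two theorems.

\section{The objects of linear algebra}\label{s:lin}

We fix $r\ge0$ with $er\le p-2$. Divided powers are written $\gamma_j$, and
$\Lambda_m=k[u]/u^m$.

\subsection{The ring $S$ and the categories}

The ring $S$ is the $p$-adic completion of $W[u][\gamma_j(E):j\ge1]$, so that
$S_n=S/p^n$ equals $W_n[u]\langle\xi\rangle/(\xi-E)$. The ideal $\Fil^sS$ is
topologically generated by the $\gamma_j(E)$ with $j\ge s$. For $s\le p$ it
equals $E^sS+\Fil^pS$. The Frobenius $\phi$ and the $W$-linear derivation $N$
are given by $\phi(u)=u^p$ and $N(u)=-u$, and $N\phi=p\phi N$. For $s\le p-1$
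the map $\phi_s=\phi/p^s$ is defined on $\Fil^sS$. The element $c=\phi(E)/p$ is
a unit.

The ring $S_1$ is local, with $S_1/\Fil^1S_1=\Lambda_e$ and
$S_1/\Fil^pS_1=\Lambda_{ep}$. It is free over its subring $k[u]/u^{ep}$, with
basis $(\gamma_{pj}(E))_{j\ge0}$. Hence its Frobenius factors through a
\emph{faithfully flat} map $\phi:\Lambda_e\to S_1$. Similarly,
$\phi:\Lambda_t\to\Lambda_{pt}$ is free of rank $p$.

By a \emph{pair} $(M,L)$ we mean two $S$-modules with a linear map
$\iota:L\to M$, a $\phi$-semilinear map $\phi_r:L\to M$ and a bilinear map
$\Fil^rS\times M\to L$, $(s,x)\mapsto s\cdot x$, such that
\[
\iota(s\cdot x)=sx,\qquad c^r\phi_r(s\cdot x)=\phi_r(s)\,\phi_r(E^r\cdot x).
\]
Pairs form an abelian category, in which kernels and cokernels are computed
separately on $M$ and $L$. A pair is \emph{good} if $\iota$ is injective and
$\phi_r(L)$ generates $M$. Extensions of good pairs are good.

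An object of $\Mr$ is a good pair $(M,L)$, with $M$ a finite direct sum of
modules $S_{n}$ for various $n$, together with a $W$-linear map $N:M\to M$
which satisfies the Leibniz rule, $EN(L)\subset L$, and
$cN\phi_r=\phi_r\circ EN$ on $L$. The usual notation for $L$ is $\Fil^rM$.

We let $\cB_1$ be the class of good pairs with $M$ finite free over $S_1$, and
$\cB$ the class of pairs having a finite filtration with graded pieces in
$\cB_1$.

\subsection{Objects killed by $p$}

If $M$ is an $S_1$-module and $L$ a submodule containing $\Fil^rS\cdot M$, we
write $\bar L\subset\bar M$ for their quotients by $\Fil^pS\cdot M$. These are
$\Lambda_{ep}$-modules, and $u^{er}\bar M\subset\bar L$. The same notation is
used for complexes.

\begin{lemma}\label{l:basis}
Let $(M,L)\in\cB_1$. There are a basis $(m_j)$ of $M$ and integers
$0\le n_j\le er$ with $\bar L=\bigoplus u^{n_j}\Lambda_{ep}m_j$. The map
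$\phi_r$ factors through the free $\Lambda_e$-module $G=\bar L/u^e\bar L$ and
induces an isomorphism $S_1\otimes_{\phi,\Lambda_e}G\to M$.
\end{lemma}

\begin{proof}
The basis is given by the theory of elementary divisors. As $ep-n_j\ge e$, the
$u^{n_j}m_j$ form a basis of $G$. The map $\phi_r$ kills $\Fil^pS\cdot M$
because $\phi_r(\Fil^pS)\subset pS$, and it kills $u^eL$ because $u^{ep}=0$ in
$S_1$. The last map is a surjection between free modules of the same finite
rank.
\end{proof}

\subsection{Functors to Galois representations}

\subsubsection{Period rings}

Let $\Of=\varprojlim_{x\mapsto x^p}\cO_{\bar K}/p$. It is the valuation ring of
a complete algebraically closed field $\Cf$. Fix a compatible system
$\upi\in\Of$ of $p$-power roots of $\pi$, and let $G_\infty\subset G_K$ be its
stabilizer. Then $A_n=\Acris/p^n$ equals
$W_n(\Of)\langle\xi\rangle/(\xi-E([\upi]))$, filtered by the divided powers of
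$\xi$ (see \cite{Fo2}).

The ring $\Ast$ is the $p$-adic completion of $\Acris\langle z\rangle$, with
the divided power filtration in which $z$ has degree $1$. It is an $S$-algebra
by $u\mapsto[\upi]/(1+z)$. The derivation $N$ is $\Acris$-linear, and
\[
\phi(1+z)=(1+z)^p,\qquad N(1+z)=1+z,\qquad g(1+z)=[g\upi/\upi](1+z)
\quad(g\in G_K).
\]
Let $q:\Ast\to\Acris$ send $\gamma_j(z)$ to $0$ for $j\ge1$. It respects the
filtrations, $\phi$ and $G_\infty$. It makes $\Acris$ an $S$-algebra, with
$u\mapsto[\upi]$, and $\Fil^sA_n=\Fil^sS\cdot A_n$.

\emph{Both $A_n$ and $\Ast/p^n$ are flat over $S_n$.} Indeed they have the form
$A'\otimes_{W_n[u]}S_n$, with $A'=W_n(\Of)$ and $A'=W_n(\Of)\langle z\rangle$
respectively. (In the second case, translate $\xi$ by $E([\upi])-E(u)\in zA'$.)
The ring $A'$ is flat over $W_n[u]$, since it is flat over $W_n$ and $A'/p$ is
torsion-free over $k[u]$.

\subsubsection{The functor $T$}

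For a pair $(M,L)$ killed by a power of $p$, write $\phi_r$ for
$\phi\otimes\phi_r$ and $1$ for $\mathrm{id}\otimes\iota$, and put
\[
T(M)=\ker\bigl(1-\phi_r:\Acris\otimes_SL\to\Acris\otimes_SM\bigr).
\]
This is a representation of $G_\infty$.

\begin{lemma}\label{l:T}
For a pair in $\cB$, the map $1-\phi_r$ above is surjective. For a pair of rank
$h$ in $\cB_1$, there are $\Phi\in GL_h(k[[u]])$ and
$\Delta=\operatorname{diag}(u^{n_j})$, with $0\le n_j\le er$, such that
\[
T(M)\simeq\{a\in(\Cf)^h:\ \Phi a^{(p)}=\Delta a\}
\]
as representations of $G_\infty$. Here $u=\upi$ and $a^{(p)}=(a_j^p)_j$.
\end{lemma}

\begin{proof}
Surjectivity is stable under extensions, so let the pair be in $\cB_1$. On
$\Acris\otimes\Fil^pS\cdot M$ the map $1-\phi_r$ is the identity. Dividing by
this submodule therefore changes neither kernel nor cokernel. Take the basis of
Lemma~\ref{l:basis}, and let $\Phi$ lift the invertible matrix of the vectors
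$\phi_r(u^{n_j}m_j)\in\bar M$. The map becomes
\[
(\Of)^h/\mathfrak a\to(\Of/u^{ep})^h,\qquad a\mapsto\Delta a-\Phi a^{(p)},
\qquad\text{where }\mathfrak a=\Delta^{-1}u^{ep}(\Of)^h .
\]
For $b\in(\Of)^h$, the equations $a^{(p)}=\Phi^{-1}(\Delta a-b)$ define a
finite free $\Of$-algebra of rank $p^h$. So they have solutions in $\Cf$, and
all solutions are integral. This proves surjectivity.

Put $\psi(a)=\Delta^{-1}\Phi a^{(p)}$. As $\mathfrak a\subset u^{2e}(\Of)^h$,
we have $\psi(u^m\mathfrak a)\subset u^{m+1}\mathfrak a$ for $m\ge0$. Hence
$1-\psi$ is bijective on $\mathfrak a$, and each fixed point of $\psi$ modulo
$\mathfrak a$ lifts to exactly one fixed point.
\end{proof}

\subsubsection{The functor $\Tst$ and its relation to $T$}

Let $(M,L,N)\in\Mr$. Choose an \emph{admissible filtration}, that is,
submodules $M=\Fil^0M\supset\dots\supset\Fil^rM=L$ with
$\Fil^tS\cdot\Fil^sM\subset\Fil^{s+t}M$ for $s+t\le r$ and
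$N(\Fil^sM)\subset\Fil^{s-1}M$. One may take $\Fil^sM=\{x:E^{r-s}x\in L\}$. On
$\Fil^sM$ put $\phi_s(x)=c^{s-r}\phi_r(E^{r-s}x)$.

The module $\hat M=\Ast\otimes_SM$ carries $N=N\otimes1+1\otimes N$. Let
$\Fil^r\hat M$ be the sum of the images of $\Fil^t\Ast\otimes\Fil^sM$ for
$s+t=r$. On these images $\phi_r$ is given by $\phi_t\otimes\phi_s$. Breuil's
functor \cite[\S3.2.1]{Br2} is
\[
\Tst(M)=\{y\in\Fil^r\hat M:\ Ny=0,\ \phi_ry=y\}.
\]

\begin{prop}\label{p:Tst}
The map $q:\hat M^{N=0}\to\Acris\otimes_SM$ is injective, and $\Tst(M)$ is the
inverse image of $T(M)$.
\end{prop}

\begin{proof}
By flatness, $\Acris\otimes_S L$ is a submodule of $\Acris\otimes_S M$. Put
$\hat M_j=\sum_{l\ge j}\gamma_l(z)\hat M$. Since $M$ is a sum of modules $S_n$,
this filtration is separated, with graded pieces
$\gamma_j(z)(\Acris\otimes_SM)$. The formula
\[
N(\gamma_j(z)y)=\gamma_{j-1}(z)y+\gamma_j(z)(N+j)y\qquad(j\ge1)
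\]
shows that $N$ maps the $j$-th graded piece bijectively onto the $(j-1)$-th.
Hence
\begin{equation}\label{e:hor}
q(y)=0\ \text{ and }\ Ny\in\hat M_j\quad\Longrightarrow\quad y\in\hat M_{j+1}.
\end{equation}
This gives injectivity.

Since $\Fil^tA_n=\Fil^tS\cdot A_n$, the map $q$ sends $\Fil^r\hat M$ into
$\Acris\otimes L$. Conversely, suppose $Ny=0$ and $q(y)=\sum a_l\otimes x_l$
with $a_l\in\Acris$ and $x_l\in L$. Let $y_0$ be the same sum read in $\hat M$,
and put
\[
y'=\sum_{j=0}^r(-1)^j\gamma_j(z)\,N(N+1)\cdots(N+j-1)\,y_0 .
\]
Then $y'\in\Fil^r\hat M$ by admissibility, $q(y')=q(y)$, and $Ny'\in\hat M_r$
because the sum telescopes. By \eqref{e:hor},
$y-y'\in\hat M_{r+1}\subset\Fil^r\hat M$. So $y\in\Fil^r\hat M$.

It remains to see that $\phi_r$ commutes with $q$ and preserves the condition
$N=0$. For $s+t=r$, $x\in\Fil^sM$ and $b\in\Fil^tS$ we have
\[
\phi_r(bx)=\phi_t(b)\phi_s(x),\qquad cN\phi_s(x)=\phi_s(ENx).
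\]
The first identity is the definition of $\phi_s$ when $b\in E^tS$, and follows
from the axiom of pairs when $b\in\Fil^pS$. It gives $q\phi_r=\phi_rq$. The
second follows from the case $s=r$, the Leibniz rule and $N(c)=\phi(NE)$. Its
analogue holds in $\Ast$, since $N\phi=p\phi N$. Hence
$cN\phi_r=\phi_r\circ EN$ on $\Fil^r\hat M$.
\end{proof}

\section{The de Rham complexes}\label{s:dR}

\subsection{Definition and local description}\label{ss:def}

Choose an \'etale cover $U\to X$, where $U$ is a finite disjoint union of
affine schemes, each \'etale over some
$\cO_K[t_0,\dots,t_a,t_{a+1}^{\pm1},\dots,t_b^{\pm1}]/(t_0\cdots t_a-\pi)$.
Lift each of them to an affine scheme \'etale over
$W[t_0,\dots,t_a,t_{a+1}^{\pm1},\dots,t_b^{\pm1}]$, and let $Z$ be the disjoint
union of the lifts. With $u=t_0\cdots t_a$ and the log structures defined by
$u=0$, the scheme $Z$ is log smooth over $W[u]$, and of Cartier type modulo
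$p$. It carries the vector field $N=-t_0\,\partial/\partial t_0$ and, modulo
each $p^n$, the Frobenius lift $\phi$ with $\phi(t_j)=t_j^p$. They satisfy
$N\phi=p\phi N$.

Let $U^\nu$ and $Z^\nu$ be the $(\nu+1)$-fold products of $U$ over $X$ and of
$Z$ over $W[u]$. Let $D_n^\nu$ be the ring of the log PD envelope of $U^\nu_n$
in $Z^\nu\otimes_{W[u]}S_n$, and $J$ the ideal of $U^\nu_n$ in it. We write
$\omega$ for logarithmic differentials, and form the \v Cech--de Rham complexes
\[
C_n=\operatorname{Tot}\bigl(D_n^\nu\otimes\omega^j_{Z^\nu/W[u]}\bigr)_{\nu,j\ge0}
\ \supset\
F^s_n=\operatorname{Tot}\bigl(J^{[s-j]}\otimes\omega^j_{Z^\nu/W[u]}\bigr)_{\nu,j\ge0}.
\]
We use two basic facts from \cite[\S6]{Ka1} (see also \cite[\S2]{HK}).

First, $C_n$ and $F^s_n$ compute the log-crystalline cohomology of $X_n/S_n$
with coefficients in $\cO$ and in the ideal $\cJ^{[s]}$.

Second, let $B^\nu_n$ be the \'etale $\cO(Z)\otimes_{W[u]} S_n$-algebra lifting
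the first projection $U^\nu_n\to U_n$. On each component, $D^\nu_n$ is a PD
polynomial algebra $B^\nu_n\langle y_1,\dots,y_l\rangle$. The $\nu$-th column
of $C_n$ is then the tensor product of $\omega^\bullet_{B^\nu_n/S_n}$ with the
de Rham complex of $\Z\langle y_1,\dots,y_l\rangle$. Integration in the $y$'s
shows that
\begin{equation}\label{e:col}
\omega^\bullet_{B^\nu_n/S_n}\longrightarrow
D^\nu_n\otimes\omega^\bullet_{Z^\nu/W[u]}
\quad\text{is a filtered $S$-linear homotopy equivalence,}
\end{equation}
where the source is filtered by $\Fil^{s-j}S\cdot\omega^j$. This map commutes
with $\phi$.

By this description, the terms of $C_n$ are flat over $S_n$. Moreover
$C_\infty=\varprojlim C_n$ and $F^s_\infty=\varprojlim F^s_n$ are
$p$-torsion-free, with reductions $C_n$ and $F_n^s$ modulo $p^n$. The Frobenius
is divisible by $p$ on $J$ and on $\omega^1$, and $p^j/j!$ is divisible by
$p^{\min(j,p-1)}$. Hence $\phi(F^s_\infty)\subset p^sC_\infty$ for $s\le p-1$,
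which defines $\phi_r=\phi/p^r:F_n^r\to C_n$.

The Lie derivative along the diagonal vector field $N$ on $Z^\nu$ is an
endomorphism of $C_\infty$, sending $F^s_\infty$ into $F^{s-1}_\infty$. By
Cartan's formula it induces on cohomology the Gauss--Manin connection along
$-u\,d/du$, which is the monodromy operator. The axiom of pairs, the Leibniz
rule and the relation $cN\phi_r=\phi_r\circ EN$ hold in $C_\infty$, because
they hold after inverting $p$. In particular we obtain pairs
\[
\cH^i_n=\bigl(H^i(C_n),H^i(F^r_n)\bigr),
\]
with an operator $N$. This is the structure meant in Theorem~\ref{t:comp}. Here
and in Section~\ref{s:et}, independence of the choice of $(U,Z)$ is seen by
taking the disjoint union of two choices.

\subsection{The case of characteristic $p$}

\begin{lemma}\label{l:cartier}
Put $C=C_1$, $F=F^r_1$ and $G=F^r_1/F^{r+1}_1$. Then $G$ is a complex of free
$\Lambda_e$-modules, it is a quotient of $\bar F$, and $\phi_r$ factors through
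it. For $i\le r$:
\begin{enumerate}
\item[(a)] $H^i(k\otimes_{S_1}C)$ has finite dimension;
\item[(b)] $H^i(\bar F/u^t\bar F)\to H^i(G/u^tG)$ is injective for
$1\le t\le e$;
\item[(c)] $1\otimes\phi_r:H^i(\Sigma\otimes_{\phi,\Lambda_e}G)\to
H^i(\Sigma\otimes_{S_1}C)$ is bijective for $\Sigma=S_1$ and for
$\Sigma=\Lambda_m$, $1\le m\le ep$.
\end{enumerate}
For $i=r+1$ the maps in \textup{(c)} are injective.
\end{lemma}

\begin{proof}
The first assertions follow from \S\ref{ss:def} and from $r+1\le p-1$. The
group in (a) is the log de Rham cohomology of the special fibre, which is
proper.

For the rest, it suffices to show that on each column the map in (b) has a cone
without cohomology in degrees $<r$, and the map in (c) has a cone without
cohomology in degrees $\le r$. By \eqref{e:col} we may replace the column by
$\omega^\bullet=\omega^\bullet_{B^\nu_1/S_1}$. Then $\bar F^j=E^{r-j}\bar\omega^j$
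and $G^j=\bar F^j/u^e\bar F^j$ for $j\le r$, while $G^j=0$ for $j>r$. The map
in (b) is thus surjective with kernel in degrees $>r$, as required.

The differential of $G$ is now zero. If $\eta$ is a product of $j$ of the forms
$d\log t_l$, then
\[
\phi_r(E^{r-j}f\eta)=c^{r-j}f^p\eta .
\]
So for $j\le r$ the map
$\Sigma\otimes_\phi G^j\to H^j(\Sigma\otimes\omega^\bullet)$ is the unit
$c^{r-j}$ times the inverse Cartier map. The latter is bijective, because
$\Sigma\otimes B_1^\nu$ is log smooth and of Cartier type over $\Sigma$
\cite[Theorem~4.12]{Ka1}. The source has no cohomology in degrees $>r$, which
gives the assertion on the cone.
\end{proof}

\section{Computation of the crystalline cohomology}\label{s:cris}

\subsection{In characteristic $p$}

Dimensions are taken over $k$, and $P[u^s]$ denotes the kernel of $u^s$ on $P$.

\begin{lemma}\label{l:count}
Let $P$ be a complex of free $\Lambda_m$-modules with
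$h=\dim H^i(P/uP)<\infty$. Then $\dim H^i(P)\le mh$. If equality holds, then
$H^i(P)$ is free of rank $h$, it surjects onto every $H^i(P/u^jP)$, and
\begin{equation}\label{e:pure}
dP^i\cap u^jP^{i+1}=u^j\,dP^i\qquad(0\le j\le m).
\end{equation}
\end{lemma}

\begin{proof}
The sequences $H^i(P/u^{m-j}P)\xrightarrow{u^j}H^i(P)\to H^i(P/u^jP)$ are exact
in the middle. This gives the inequality, by induction on $m$. In case of
equality they are all short exact. Then $u^{m-1}$ has rank $h$ on $H^i(P)$,
which is therefore free. Surjectivity on the right says that if
$dy\in u^jP^{i+1}$, then $y$ is a cocycle plus a multiple of $u^j$. This is
\eqref{e:pure}.
\end{proof}

\begin{prop}\label{p:key}
Let $C$ be any complex of flat $S_1$-modules, and $F$ a subcomplex containing
$\Fil^rS\cdot C$. Let $G$ be a quotient of $\bar F$ with terms free over
$\Lambda_e$, and $\phi_r:G\to C$ a $\phi$-semilinear map of complexes. Suppose
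that conditions \textup{(a), (b), (c)} of Lemma~\ref{l:cartier} hold for one
integer $i$. Then:
\begin{enumerate}
\item[(i)] $H^i(C)$ is finite free over $S_1$ and is generated by
$\phi_r(H^i(F))$;
\item[(ii)] $\bar C$ satisfies \eqref{e:pure};
\item[(iii)] $H^{i+1}(\bar F)\to H^{i+1}(\bar C)$ and
$H^{i+1}(F)\to H^{i+1}(C)$ are injective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h=\dim H^i(k\otimes C)$. We show by induction that
\[
\dim H^i(G/u^tG)=th\qquad(1\le t\le e).
\]
For $t=1$ this is (c) with $\Sigma=k$. Assume it for some $t\le e$. Put $m=pt$
and $P=\bar C/u^m\bar C$, and let $Q$ be the image of $F$ in $P$. By (c) and
flatness, $H^i(P)=\Lambda_m\otimes_{\phi,\Lambda_t}H^i(G/u^tG)$ has dimension
$mh$. By Lemma~\ref{l:count}, it is free of rank $h$ and $P$ satisfies
\eqref{e:pure}.

Put $s=\min(t+1,e)$. Since $er\le p-2$, we have $m-s\ge er$. Hence
$u^{m-s}P\subset Q$ and $Q/u^sQ=\bar F/u^s\bar F$. We claim that the composite
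\begin{equation}\label{e:inj}
H^i(Q)/u^sH^i(Q)\longrightarrow H^i(\bar F/u^s\bar F)\longrightarrow H^i(G/u^sG)
\end{equation}
is injective. The second map is injective by (b). For the first, consider a
cocycle of the form $u^sy$ with $y\in Q^i$. Then $dy\in P[u^s]=u^{m-s}P$, so
$dy=u^{m-s}dw$ by \eqref{e:pure}. Thus $u^sy$ is $u^s$ times the cocycle
$y-u^{m-s}w$ of $Q$, which proves the claim.

The image $H$ of $H^i(Q)$ in $H^i(P)$ contains $u^{m-s}H^i(P)=H^i(P)[u^s]$.
Therefore $\dim H/u^sH=\dim H[u^s]=sh$, and the source of \eqref{e:inj} has
dimension at least $sh$. The target has dimension at most $sh$, by
Lemma~\ref{l:count}. So \eqref{e:inj} is an isomorphism of spaces of dimension
$sh$. This completes the induction.

Now read the same argument for $t=e$, where $P=\bar C$, $Q=\bar F$ and $s=e$.
It gives (ii) and the surjectivity of $H^i(\bar F)\to H^i(G)$. By
Lemma~\ref{l:count}, $H^i(G)$ is free over $\Lambda_e$. By (c) and flatness,
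$H^i(C)=S_1\otimes_\phi H^i(G)$ is free and surjects onto
$H^i(\bar C)=\Lambda_{ep}\otimes_\phi H^i(G)$. So every cocycle of $\bar C^i$
lifts to a cocycle of $C^i$. As $F$ is the inverse image of $\bar F$, the map
$H^i(F)\to H^i(G)$ is surjective. This proves (i).

By Lemma~\ref{l:count}, $H^i(\bar F)$ also surjects onto $H^i(G/uG)$, hence
onto $H^i(\bar F/u\bar F)$ by (b). As $u$ is nilpotent, the first map in (iii)
need only be tested on classes killed by $u$. So let $x\in\bar F^{i+1}\cap
d\bar C^i$ satisfy $ux=df$ with $f\in\bar F^i$. By the surjectivity just noted,
$f-ug$ is a cocycle for some $g\in\bar F^i$. Then $x-dg$ is killed by $u$, so
by (ii)
\[
x-dg\in d\bar C^i\cap u^{ep-1}\bar C^{i+1}=d(u^{ep-1}\bar C^i)\subset d\bar F^i .
\]
The first map is therefore injective. Equivalently, $H^i(\bar C)$ surjects onto
$H^i(\bar C/\bar F)=H^i(C/F)$. Then so does $H^i(C)$, and the second map is
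injective too.
\end{proof}

\begin{cor}\label{c:p}
The pair $\cH^i_1$ lies in $\cB_1$ for $i\le r$. The kernel and cokernel of a
morphism between objects of $\cB_1$ lie in $\cB_1$.
\end{cor}

\begin{proof}
For the first assertion, apply the proposition in degrees $i$ and $i-1$, as
Lemma~\ref{l:cartier} allows. For the second, view the morphism as a complex
$(C,F)$ with two terms and put $G=\bar F/u^e\bar F$. By Lemma~\ref{l:basis} the
maps in (b) and (c) come from isomorphisms of complexes, so the proposition
applies in all degrees.
\end{proof}

\subsection{D\'evissage}

\begin{lemma}\label{l:B}
The class $\cB$ is stable under kernels and cokernels. If $(M,L)\in\cB$, then
$M$ is a finite direct sum of modules $S_n$.
\end{lemma}

\begin{proof}
Let $f:P\to Q$ be a morphism between objects of $\cB$. Suppose first that
$P\in\cB_1$, and argue by induction on the length of a filtration of $Q$. Let
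$Q'$ be its last proper step. The corollary applies to $f':P\to Q/Q'$, and the
induction hypothesis applies to $f'':\ker f'\to Q'$. Now $\ker f=\ker f''$, and
$\coker f$ is an extension of $\coker f'$ by $\coker f''$.

In general, argue by induction on the length of a filtration of $P$, with first
step $P'\in\cB_1$. Consider $f':P'\to Q$ and $f'':P/P'\to\coker f'$. Then
$\coker f=\coker f''$, and $\ker f$ is an extension of $\ker f''$ by $\ker f'$.

It follows that $\cB$ is stable under images. So $p^jM/p^{j+1}M$ underlies an
object of $\cB$ killed by $p$, and is finite free over $S_1$. Let $K_j$ be the
kernel of the surjection $p^j:M/pM\to p^jM/p^{j+1}M$. Since $S_1$ is local,
$K_j/K_{j-1}$ is finite free. Lift a basis of it to $M$. Each lift $x$
satisfies $p^jx=p^{j+1}y$ for some $y$, and replacing $x$ by $x-py$ we get
$p^jx=0$. These elements define a map $\bigoplus_jS_j^{h_j}\to M$. It is
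bijective on the graded pieces of the $p$-adic filtration, hence bijective.
\end{proof}

The next lemma is needed only for the case $i=r$, $n>1$, which goes beyond
\cite{Ca2}.

\begin{lemma}\label{l:edge}
The image $(M,L)$ of a morphism from an object of $\cB$ to $\cH_1^{r+1}$ lies
in $\cB_1$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{l:cartier}, and Proposition~\ref{p:key} with
$i=r$. By (iii), $L$ injects into $M$. The module $M$ is finitely generated,
and generated by $\phi_r(L)$. We must show that it is free.

Let $V$ and $L'$ be the images of $L$ in $H^{r+1}(G)$ and $H^{r+1}(\bar F)$. By
the last assertion of Lemma~\ref{l:cartier}, $M=S_1\otimes_\phi V$, and the
image of $M$ in $H^{r+1}(\bar C)$ is $\Lambda_{ep}\otimes_\phi V$. By faithful
flatness $V$ is finitely generated, say $V=\bigoplus_{j=1}^h\Lambda_{a_j}$ with
$1\le a_j\le e$. Using (iii) again, we get
\[
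\textstyle\bigoplus_j\Lambda_{a_j}=V\twoheadleftarrow L'\hookrightarrow
\Lambda_{ep}\otimes_\phi V=\bigoplus_j\Lambda_{pa_j}.
\]
Suppose $a=\min a_j<e$. The minimal number of generators of a finite
$\Lambda_{ep}$-module does not increase on passing to submodules or quotients.
So $L'$ needs exactly $h$ generators, and $u^{pa}L'$ needs fewer. Hence some
$x\in L'\setminus uL'$ is killed by $u^{pa}$. As $L'/uL'=V/uV$, the image of
$x$ in $V$ is not in $uV$, so it is not killed by $u^{a-1}$.

On the other hand, let the cocycle $y$ represent $x$. By (ii) we have
$u^{pa}y=u^{pa}dw$ with $w\in\bar C^r$. Therefore
\[
y-dw\in u^{p(e-a)}\bar C\subset u^{e-a+1}\bar F .
\]
By (iii) this cocycle still represents $x$ in $H^{r+1}(\bar F)$. Its image in
$G$ is killed by $u^{a-1}$, a contradiction. So $V$ is free over $\Lambda_e$,
and $M$ is free over $S_1$.
\end{proof}

\begin{theo}\label{t:cris}
For $i\le r$ and $n\ge1$, the pair $\cH^i_n$ lies in $\cB$. With its operator
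$N$, it is an object of $\Mr$.
\end{theo}

\begin{proof}
The case $n=1$ of the first assertion is in Corollary~\ref{c:p}. The sequence
$0\to C_1\xrightarrow{p^n}C_{n+1}\to C_n\to0$ and its analogue for $F^r$ give
an exact sequence of pairs
\[
\cH_n^{i-1}\to\cH_1^i\to\cH^i_{n+1}\to\cH^i_n\to\cH_1^{i+1}.
\]
By induction on $n$ and Lemma~\ref{l:B}, together with Lemma~\ref{l:edge} if
$i=r$, the cokernel of the first map and the kernel of the last lie in $\cB$.
Hence so does $\cH^i_{n+1}$. The second assertion follows from Lemma~\ref{l:B},
since the axioms on $N$ already hold on the complexes.
\end{proof}

\section{Computation of the \'etale cohomology}\label{s:et}

\subsection{Syntomic cohomology}\label{ss:syn}

For $K'/K$ finite, give $\cO_{K'}$ its canonical log structure. Put
$\bar X_n=X_n\otimes_{\cO_K}\cO_{\bar K}$. Its absolute log-crystalline
cohomology is
\[
R\Gamma(\bar X_n/W_n,\cJ^{[s]})=
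\varinjlim_{K'}R\Gamma(X_n\otimes_{\cO_K}\cO_{K'}/W_n,\cJ^{[s]}),
\]
where $W_n$ has the trivial log structure. The map $\phi_r$ is defined as in
\S\ref{ss:def}, by division of the Frobenius on de Rham complexes. The
syntomic cohomology $H^i_{\rm syn}$ is the cohomology of the fibre of
\[
1-\phi_r:R\Gamma(\bar X_n/W_n,\cJ^{[r]})\to R\Gamma(\bar X_n/W_n,\cO).
\]
The following result is \cite[\S5]{Ka2}, completed by \cite[Theorem~5.1]{Ts}.

\begin{theo}[Kato, Tsuji]\label{t:KT}
For $X$ proper and semi-stable over $\cO_K$ and $0\le i\le r\le p-2$, there is
a canonical $G_K$-equivariant isomorphism
$H^i_{\rm syn}\simeq H^i_\et(X_{\bar K},\Z/p^n)(r)$.
\end{theo}

We also recall the crystalline meaning of the period rings. With the log
structure given by the Teichm\"uller lifts of $\Of\setminus\{0\}$, the ring
$A_n$ is the universal log PD thickening of $\cO_{\bar K}/p^n$ over $W_n$. So
the crystalline sites of $\bar X_n$ over $W_n$ and over $A_n$ coincide, and the
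above cohomology can be computed with embeddings that are log smooth over $A_n$
(see \cite[\S1]{Be} and \cite[\S5.3]{CK}). The ring $\Ast/p^n$ is the log PD
envelope of $A_n[u]\to\cO_{\bar K}/p^n$, $u\mapsto\pi$, with
$1+z=[\upi]/u$ \cite[\S3]{Ka2}.

\subsection{The proof}\label{ss:proof}

We now prove Theorem~\ref{t:comp}. Let $i\le r$ and write $\cH_n^i=(M,L)$. By
Theorem~\ref{t:cris}, this is an object of $\Mr$. We compute the cohomology of
$\bar X_n$ by embedding $U^\nu_n\otimes_{\cO_K}\cO_{\bar K}$ in two ways.

\medskip\noindent\emph{First embedding: $Z^\nu\otimes_{W[u]}A_n$, where
$u\mapsto[\upi]$.} By the description of the envelopes in \S\ref{ss:def}, the
resulting complex is $A_n\otimes_{S_n}C_n$. Since $A_n$ is flat over $S_n$ and
$\Fil^sA_n=\Fil^sS\cdot A_n$, its filtration is $A_n\otimes_{S_n}F_n^s$. By
flatness again,
\[
H^i(\bar X_n/W_n,\cO)=\Acris\otimes_SM,\qquad
H^i(\bar X_n/W_n,\cJ^{[r]})=\Acris\otimes_SL,
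\]
and the second group injects into the first. These identifications respect
$\phi_r$, because $W[u]\to A_n$ respects $\phi$. By Lemma~\ref{l:T} applied to
$\cH_n^{i-1}$, the map $1-\phi_r$ is surjective in degree $i-1$. Hence
\begin{equation}\label{e:syn}
H^i_{\rm syn}\to H^i(\bar X_n/W_n,\cO)=\Acris\otimes_SM
\quad\text{is injective, with image }T(M).
\end{equation}

\medskip\noindent\emph{Second embedding: $Z^\nu\otimes_WA_n$.} This one is
$G_K$-equivariant. Its envelopes are $\Ast\otimes_SD_n^\nu$, as one sees by
first taking the envelope of $A_n[u]$. Let $C'$ be its \v Cech--de Rham
complex. The first embedding maps to the second, and the resulting
quasi-isomorphism factors as
\[
C'\longrightarrow\Ast\otimes_SC_n\xrightarrow{\ q\ }\Acris\otimes_SC_n ,
\]
where the first arrow sets $d\log u=0$. That arrow commutes with $G_K$ and with
the Lie derivative $N$. On $C'$, Cartan's formula shows that $N$ is homotopic
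to zero. As $\Ast/p^n$ is flat over $S_n$, we obtain maps
\[
H^i(\bar X_n/W_n,\cO)\longrightarrow(\Ast\otimes_SM)^{N=0}
\xrightarrow{\ q\ }\Acris\otimes_SM .
\]
Their composite is the identification found above, and $q$ is injective by
Proposition~\ref{p:Tst}. So the first map is a $G_K$-equivariant isomorphism.
By \eqref{e:syn} and Proposition~\ref{p:Tst}, it carries $H^i_{\rm syn}$ onto
$\Tst(M)$. Theorem~\ref{t:KT} finishes the proof. \qed

\subsection{Serre's conjecture}

We recall the definitions from \cite[\S1]{Se}. The characters
$I_t\to\bar\F_p^\times\subset\bar k^\times$ are the
$\theta_\alpha:g\mapsto g(\pi^\alpha)/\pi^\alpha$, for
$\alpha\in\Z_{(p)}/\Z$. The cyclotomic character modulo $p$ is
$\theta_{e/(p-1)}$. An irreducible $\F_p$-representation of $I$ is tame, and
over $\bar\F_p$ it becomes the sum of the conjugates $\theta_{p^j\beta}$ of one
character, with $0\le\beta<1$. Its \emph{weights} are the digits of the
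periodic expansion of $\beta$ in base $p$. These are the integers
$\lfloor p\{p^j\beta\}\rfloor$, where braces denote the fractional part.

\begin{lemma}\label{l:val}
Let $(M,L)\in\cB_1$. Every character of $I\cap G_\infty$ occurring in the
semisimplification of $T(M)\otimes\bar\F_p$ is the restriction of some
$\theta_\alpha$ with $\alpha\in\Z_{(p)}$ and $0\le\alpha\le er/(p-1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:T}, $T=T(M)$ is the set of fixed points of
$\psi(a)=\Delta^{-1}\Phi a^{(p)}$ in $(\Cf)^h$. Normalize the valuation by
$v(u)=1$, and let the valuation of a vector be the least valuation of its
coordinates. Then
\begin{equation}\label{e:val}
p\,v(a)-er\le v(\psi a)\le p\,v(a).
\end{equation}
The map $T\otimes_{\F_p}\Cf\to(\Cf)^h$ is injective, as one sees by applying
$\psi$ to a shortest linear relation. The equation $\psi a=a$ is \'etale over
$\K=\bar k((u))$. So $\mathcal G=\operatorname{Gal}(\K^{\rm sep}/\K)$ acts on
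$T$, and $I\cap G_\infty$, which fixes $\K$, acts through $\mathcal G$.

Let $T'\subset T''$ be consecutive terms of a Jordan--H\"older series of $T$
under $\mathcal G$. The quotient is tame, so it splits over $\bar\F_p$ into
characters. Let $\chi$ be one of them, and let $a\in T''\otimes\bar\F_p$ lift a
nonzero eigenvector for $\chi$.

The $\Cf$-span $Y$ of $T'$ satisfies $\psi(Y)=Y$ and does not contain $a$. It
is defined over $\K$, by Galois descent. Choose a linear surjection
$\lambda:\bar k[[u]]^h\to\bar k[[u]]^{h'}$ whose kernel spans $Y$, and put
\[
w(b)=v(\lambda b)=\max_{y\in Y}v(b+y).
\]
Since $\psi(Y)=Y$, the inequalities \eqref{e:val} hold for $w$. The sequence
$(\psi^ja)$ is periodic, because $\psi$ acts on $T\otimes\bar\F_p$ through the
Frobenius of $\bar\F_p$. Let $w_-$ and $w_+$ be the least and greatest values
of $w$ on it. They are finite and satisfy $w_-\le pw_-$ and $pw_+-er\le w_+$.
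Hence $\alpha=w(a)$ lies in $[0,er/(p-1)]$.

Let $x$ be a coordinate of $\lambda a$ of valuation $\alpha$. Then
$gx=\chi(g)x$ for $g\in\mathcal G$. Since $\chi$ has order prime to $p$, this
forces $\alpha\in\Z_{(p)}$ and $\chi(g)=g(u^\alpha)/u^\alpha$. As $u=\upi$, the
character $\chi$ induces $\theta_\alpha$ on $I\cap G_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:serre}]
A digit is at most $p-1$, so we may assume $er<p-1$. Put $\rho=er/(p-1)<1$ and
$V=H^r_\et(X_{\bar K},\Z/p)$. By \S\ref{ss:proof}, the restriction of $V(r)$ to
$G_\infty$ is $T(M)$ for the pair $\cH^r_1\in\cB_1$. The group $I\cap G_\infty$
surjects onto $I_t$, because the extensions $K(\pi^{1/p^n})$ are totally wildly
ramified.

By Lemma~\ref{l:val}, the tame characters of $V(r)$ are therefore of the form
$\theta_\alpha$ with $0\le\alpha\le\rho$. Those of $V^\vee=V(r)^\vee(r)$ are
then the $\theta_\beta$ with $\beta=\rho-\alpha$, which also lies in
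$[0,\rho]$. This set of characters is stable under $p$-th powers, so
$\{p^j\beta\}\le\rho$ for all $j$. Every weight is thus at most
$\lfloor p\rho\rfloor=\lfloor er+\rho\rfloor=er$.
\end{proof}

\end{document}
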